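\documentclass[11pt, a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{esvect}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cB}{\mathcal{B}}

\title{A short proof that digraphs with local edge structure\\ have linear Ramsey numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brada\v{c}, Morawski, Sudakov and Wigderson showed that an $n$-vertex digraph with maximum degree $\Delta$ and graded bandwidth $w$ is contained in every tournament on $3^{57\Delta w}n$ vertices. We give a short, self-contained proof of this theorem, with a slightly better bound. A single random transitive subtournament for every $w$ layers replaces their iterated dependent random choice, and a greedy embedding replaces their use of the Lov\'asz local lemma.
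\end{abstract}

\section{Introduction}
\subsection{Background}
Sparse graphs have small Ramsey numbers. Chv\'atal, R\"odl, Szemer\'edi and Trotter \cite{CRST} proved that the Ramsey number of an $n$-vertex graph with maximum degree $\Delta$ is $O_\Delta(n)$, and Lee \cite{Lee} extended this to graphs of bounded degeneracy, settling a conjecture of Burr and Erd\H{o}s. Very recently, Dragani\'c and Sudakov \cite{DS} showed that the constant in the first result can be taken to be $2^{O(\Delta)}$.

For an acyclic digraph $G$, the corresponding quantity is the \emph{oriented Ramsey number} $\vv{r}(G)$, the least $N$ for which $G$ is a subgraph of all $N$-vertex tournaments. It is finite by a theorem of Stearns \cite{Stearns}. Buci\'c, Letzter and Sudakov \cite{BLS} asked if a bound on the maximum degree forces linear growth here too. Fox, He and Wigderson \cite{FHW} showed that it does not, so some further assumption on $G$ is needed. Linear bounds were proved for bounded-degree digraphs of bounded height \cite{FHW}, for digraphs of bounded bandwidth by Dragani\'c et al.\ \cite{paths}, and for bounded-degree graded digraphs by Morawski and Wigderson \cite{MW}.

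\subsection{Graded bandwidth}
Brada\v{c}, Morawski, Sudakov and Wigderson \cite{BMSW} unified these three results by means of the following notion.

\begin{definition}[Graded bandwidth]
A digraph $G$ has \emph{graded bandwidth} at most $w$ if $V(G)$ has a partition into \emph{layers} $V_1,\dots,V_H$ such that all out-neighbors of a vertex of $V_i$ lie in $V_{i+1}\cup\dots\cup V_{i+w}$. (Here $V_i=\emptyset$ for $i>H$.)
\end{definition}

\begin{theorem}[\cite{BMSW}]\label{thm:BMSW}
Every $n$-vertex digraph $G$ with maximum degree $\Delta$ and graded bandwidth $w$ satisfies $\vv{r}(G)\le 3^{57\Delta w}n$.
\end{theorem}

The purpose of this note is to give a much simpler proof of Theorem~\ref{thm:BMSW}. It is remarked in \cite{BMSW} that in- and out-degrees play different roles in the problem, and keeping them apart costs us nothing.

\begin{theorem}\label{thm:main}
Let $d,D,w$ be positive integers, and let $G$ be an $n$-vertex digraph with graded bandwidth at most $w$, in-degrees at most $d$ and out-degrees at most $D$. Then
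\[
\vv{r}(G)\le D^2\,2^{60dw}\,n.
\]
\end{theorem}

Theorem~\ref{thm:BMSW} is the case $d=D=\Delta$, since $\Delta^2 2^{60\Delta w}\le 2^{62\Delta w}\le 3^{40\Delta w}$.

\subsection{Relation to earlier work}
The only earlier proof of Theorem~\ref{thm:BMSW} that we know of is the one in \cite{BMSW}, and we keep its overall plan. The layers are grouped into blocks of $w$, the block sizes are smoothed, nested target sets are built backwards along a median order, and $G$ is then embedded forwards. In \cite{BMSW}, each block takes $w+1$ interlocking applications of dependent random choice, and each layer takes an application of the local lemma. Both steps have to maintain a hierarchy of conditions on partial tuples, expressed in terms of ``communities''. Here each block takes one expectation and one double count, and the embedding maintains one inequality per vertex.

Several ideas in the proof are borrowed. Finding a transitive subtournament that is larger than necessary, and keeping a part of it with many common neighbors, is how Dragani\'c et al.\ \cite{paths} find powers of paths. Counting the steps at which a vertex of a clique falls into a small candidate set is central to the work of Dragani\'c and Sudakov \cite{DS} on undirected graphs, who also mention choosing the clique by a random Erd\H{o}s--Szekeres process. Greedy embeddings that avoid a sparse family of bad sets appear in \cite{Conlon,FS,DS}, and our weights are in the style of Erd\H{o}s and Selfridge \cite{ES}. What we add is Lemma~\ref{lem:block}, which combines the first two ideas. It produces one random sequence that is good for all of its subsequences at once, so that the part to keep can be selected afterwards. No result from these papers is used without proof.

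\medskip
Section~\ref{sec:proof} contains an outline followed by the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:remarks} contains some remarks and a question.

\paragraph{Notation:} We write $[k]=\{1,\dots,k\}$. In the host tournament $T$, the in-neighborhood of a vertex $x$ is $N^-(x)$, and the set of common out-neighbors of a set $S$ is $N^+(S)$, with $N^+(\emptyset)=V(T)$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
\subsection{Proof outline}
We assign to each layer of $G$ a target set in $T$, so that almost all small subsets of the preceding $w$ targets have many common out-neighbors in it. Once this is done, $G$ can be embedded greedily.

The targets are built $w$ at a time, from right to left in a median order. In one such step we have a set $B$ and an interval $I$ to its left, and each vertex of $B$ receives edges from at least a third of $I$. We need $w$ targets inside $B$, as well as a large subset of $I$ from which to continue. Starting from $B$, we repeatedly pick a random vertex, called a pivot, and pass to its in-neighborhood. A set with few common out-neighbors in the current set is unlikely to have the next pivot among them. Thus $2d$ pivots are enough to test one target, and we need $2dw$ pivots in total.

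The difficulty is that these pivots must also have many common in-neighbors in $I$. We ignore this requirement while choosing them, and instead choose three times too many. By double counting, some third of the pivots meets the requirement. We have no control over which third it is, but this does not matter, because almost no set can fool \emph{any} $2d$ of the pivots.

\subsection{Preliminaries}
Fix $d,D,w$ as in Theorem~\ref{thm:main}, and put
\[
m=6dw \qquad\text{and}\qquad K=D^2\,2^{9m}.
\]
The following definition makes the words ``almost all'' precise.

\begin{definition}[Good pair]
For $U,A\subseteq V(T)$ and a positive integer $q$, let $\cB_q(U,A)$ be the family of all $S\subseteq U$ with $|S|\le d$ and $|N^+(S)\cap A|<3dDq$. The pair $(U,A)$ is \emph{$q$-good} if
\[
\sum_{S\in\cB_q(U,A)}q^{-|S|}<1.
\]
\end{definition}
\noindent A $q$-good pair remains $q$-good when $U$ is replaced by a subset.

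A \emph{median order} of a tournament is an ordering of its vertices with as many forward edges as possible (see \cite{HT}). We need two standard facts.

\begin{observation}\label{obs:median}
\leavevmode
\begin{enumerate}
\item[(a)] If $I$ and $J$ are intervals of a median order, $I$ ends just before $J$ begins, and $|I|\ge 3|J|$, then every vertex of $J$ has at least $|I|/3$ in-neighbors in $I$.
\item[(b)] In a tournament on $c\ge2$ vertices, at least $c/4$ vertices have in-degree at least $c/4$.
\end{enumerate}
\end{observation}
\begin{proof}
In a median order, a vertex $x$ receives edges from at least half of any interval that ends just before it, or else moving $x$ across that interval would gain forward edges. For (a), if $g$ vertices of $J$ precede $x\in J$, then $x$ has at least $(|I|+g)/2-g\ge(|I|-|J|)/2\ge|I|/3$ in-neighbors in $I$. For (b), take the last $\lfloor c/2\rfloor\ge c/4$ vertices of a median order, each of which is preceded by at least $c/2$ vertices.
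\end{proof}

\subsection{Finding the target sets}
We first describe the structure that we look for in $T$. In the application, $n_i$ will be an upper bound on the size of the $i$th block of $G$, and $A_{i,j}$ will be the target of the $j$th layer of this block.

\begin{theorem}\label{thm:structure}
Let $n_0,\dots,n_h$ be positive integers with $n_i/2\le n_{i-1}\le 2n_i$ for all $i\in[h]$, and let $T$ be a tournament on at least $6K(n_0+\dots+n_h)$ vertices. Then there are disjoint sets $B_0,\dots,B_h\subseteq V(T)$ and sets $A_{i,j}\subseteq B_i$, for $i\in[h]$ and $j\in[w]$, such that every pair $(U_{i,j},A_{i,j})$ is $n_i$-good, where
\[
U_{i,j}=B_{i-1}\cup A_{i,1}\cup\dots\cup A_{i,j-1}.
\]
\end{theorem}

\subsubsection{A single block}
The next lemma is the heart of the proof.

\begin{lemma}\label{lem:block}
Let $q$ be a positive integer, and let $I,B\subseteq V(T)$ satisfy $|B|\ge 2^{-m}Kq$ and $|I\cup B|\le 13Kq$. Suppose that every vertex of $B$ has at least $|I|/3$ in-neighbors in $I$. Then there are $A_0\subseteq I$ with $|A_0|\ge 2^{-m}|I|$ and $A_1,\dots,A_w\subseteq B$ such that $(A_0\cup\dots\cup A_{j-1},A_j)$ is $q$-good for every $j\in[w]$.
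\end{lemma}
\begin{proof}
\emph{Choosing the pivots.} Let $C_m=B$. For $t=m,m-1,\dots,1$, choose $x_t$ uniformly at random among the vertices of $C_t$ with at least $|C_t|/4$ in-neighbors in $C_t$, and let $C_{t-1}=C_t\cap N^-(x_t)$. By Observation~\ref{obs:median}(b), the number of options for $x_t$ is always at least $|C_t|/4\ge 4^{-m}|B|\ge 8^{-m}Kq$. Note that $C_0\subseteq C_1\subseteq\dots\subseteq C_m$.

Let $\mathcal S$ be the family of subsets of $I\cup B$ of size at most $d$. Call $t\in[m]$ a \emph{fluke} for $S\in\mathcal S$ if
\[
x_t\in N^+(S) \qquad\text{although}\qquad |N^+(S)\cap C_t|<3dDq,
\]
and call $S$ \emph{misleading} if it has at least $2d$ flukes. The pivots $x_m,\dots,x_{t+1}$ determine $C_t$. Conditioned on them, $t$ is a fluke for a given $S$ with probability at most $p=3dD\,8^m/K$. Since $3dm\le m^2/2\le 2^m$, we have $mp\le 2^{-5m}/D$. So $S$ is misleading with probability at most
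\[
\binom{m}{2d}p^{2d}\le (mp)^{2d}\le (2^mK)^{-d}.
\]
Moreover, $\sum_{S\in\mathcal S}q^{-|S|}\le\sum_{k=0}^d(13K)^k\le(14K)^d$. As $m\ge 6$, we can therefore fix an outcome in which
\begin{equation}\label{eq:misleading}
\sum_{S\text{ misleading}}q^{-|S|}\le \left(\frac{14}{2^m}\right)^d<1.
\end{equation}

\emph{Keeping a third of the pivots.} Let $r=m/3=2dw$. For $y\in I$, let $e(y)$ be the number of $t\in[m]$ with $y\in N^-(x_t)$. All pivots lie in $B$, so $\sum_{y\in I}e(y)\ge r|I|$. Since $\binom{e}{r}\ge e-r+1$ for every integer $e\ge0$, it follows that
\[
\sum_{P\subseteq[m],\ |P|=r}\ \Bigl|I\cap\bigcap_{t\in P}N^-(x_t)\Bigr|=\sum_{y\in I}\binom{e(y)}{r}\ge|I|.
\]
Hence there is an $r$-element set $P\subseteq[m]$ for which $A_0=I\cap\bigcap_{t\in P}N^-(x_t)$ has size at least $2^{-m}|I|$. List $P$ in increasing order, cut it into consecutive groups $P_1,\dots,P_w$ of size $2d$, and set $A_j=C_{\max P_j}$ for $j\in[w]$.

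Now let $j\in[w]$, $S\in\cB_q(A_0\cup\dots\cup A_{j-1},A_j)$ and $t\in P_j$. We have $A_0\subseteq N^-(x_t)$ and $A_1,\dots,A_{j-1}\subseteq C_{t-1}\subseteq N^-(x_t)$, so $x_t\in N^+(S)$. We also have $C_t\subseteq A_j$, so $|N^+(S)\cap C_t|<3dDq$. Thus all $2d$ elements of $P_j$ are flukes for $S$, and $S$ is misleading. By \eqref{eq:misleading}, the pair $(A_0\cup\dots\cup A_{j-1},A_j)$ is $q$-good.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:structure}}
\begin{proof}[Proof of Theorem \ref{thm:structure}]
Fix a median order of $T$. Going from right to left, we choose disjoint intervals $J_h,\dots,J_0$ and sets $B_i\subseteq J_i$ such that $|J_i|=Kn_i$, $|B_i|\ge2^{-m}Kn_i$, and at least $6K(n_0+\dots+n_{i-1})$ vertices precede $J_i$. To start, let $B_h=J_h$ consist of the last $Kn_h$ vertices.

Given $B_i\subseteq J_i$ with $i\ge1$, let $I$ consist of the $6Kn_{i-1}$ vertices just before $J_i$, so that $3Kn_i\le|I|\le12Kn_i$. By Observation~\ref{obs:median}(a), Lemma~\ref{lem:block} applies to $I$ and $B_i$ with $q=n_i$. It gives a set $A_0\subseteq I$ and the sets $A_{i,1},\dots,A_{i,w}\subseteq B_i$. Cut $I$ into six intervals of length $Kn_{i-1}$. One of them, which we call $J_{i-1}$, contains at least $2^{-m}Kn_{i-1}$ vertices of $A_0$, and we set $B_{i-1}=A_0\cap J_{i-1}$. Since $B_{i-1}\subseteq A_0$, all the pairs $(U_{i,j},A_{i,j})$ with $j\in[w]$ are $n_i$-good.
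\end{proof}

\subsection{Embedding into the target sets}
It remains to place the vertices of $G$ one at a time, keeping the images of each in-neighborhood away from the sets with few common out-neighbors.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $V_1,\dots,V_H$ be the layers of $G$. Empty layers can be deleted, so we may assume that $H\le n$. Let $h=\lceil H/w\rceil$. For $i\in[h]$ and $j\in[w]$, write $V_{i,j}=V_{(i-1)w+j}$ and $W_i=V_{i,1}\cup\dots\cup V_{i,w}$, and let $W_0=W_{h+1}=\emptyset$. A vertex of $V_{i,j}$ has its in-neighbors in $W_{i-1}\cup V_{i,1}\cup\dots\cup V_{i,j-1}$ and its out-neighbors in $W_i\cup W_{i+1}$. For $0\le i\le h$, put
\[
n_i=\Bigl\lceil\,\sum_{k=1}^h2^{-|i-k|}|W_k|\,\Bigr\rceil.
\]
Then $n_i\ge|W_i|$, consecutive $n_i$ differ by a factor of at most $2$, and $\sum_i n_i\le3n+h+1\le5n$. Let $T$ be a tournament on $D^22^{60dw}n=2^mKn\ge 30Kn$ vertices, and take the sets given by Theorem~\ref{thm:structure}.

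For $v\in V_{i,j}$ and $S\subseteq V(T)$, define
\[
\cB_v=\cB_{n_i}(U_{i,j},A_{i,j})\qquad\text{and}\qquad f_v(S)=\sum_{F\in\cB_v,\ F\supseteq S}n_i^{-|F\setminus S|}.
\]
Then $f_v(\emptyset)<1$ because $(U_{i,j},A_{i,j})$ is $n_i$-good, while $f_v(S)\ge1$ for every $S\in\cB_v$. Also, each $F$ in the sum has at most $d$ elements outside $S$, so
\begin{equation}\label{eq:average}
\sum_{y\in V(T)\setminus S}f_v(S\cup\{y\})\le d\,n_i\,f_v(S).
\end{equation}

We embed the vertices of $G$ in the order of their layers, mapping $V_{i,j}$ into $A_{i,j}$. At any moment, let $S_v$ be the set of images of the in-neighbors of $v$ that have been embedded so far. We maintain that $f_v(S_v)<1$ for all $v\in V(G)$, which is true at the start.

Suppose that $u\in V_{i,j}$ is next. All its in-neighbors have been embedded, so $S_u$ is a subset of $U_{i,j}$ of size at most $d$. Since $f_u(S_u)<1$, we have $S_u\notin\cB_u$. Hence there are at least $3dDn_i$ candidates $y\in N^+(S_u)\cap A_{i,j}$ for the image of $u$. Fewer than $n_i$ of them are already used, because only vertices of $W_i$ are mapped into $B_i$. Each out-neighbor $v$ of $u$ lies in $W_i\cup W_{i+1}$, so by \eqref{eq:average} fewer than $2dn_i$ unused candidates $y$ satisfy $f_v(S_v\cup\{y\})\ge1$. Altogether, this rules out fewer than $n_i+2dDn_i\le3dDn_i$ candidates, and we map $u$ to any remaining one. This respects all edges into $u$, keeps the map injective, and preserves $f_v(S_v)<1$ for every $v$. When the process ends, we have a copy of $G$ in $T$.
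\end{proof}

\section{Concluding remarks}\label{sec:remarks}
We have not tried to optimize the constant $60$. For $w=1$, the bound $10^9\Delta^32^{4\Delta}n$ from \cite{MW,BMSW} is better than ours.

The product $dw$ in the exponent arises because every layer of a block gets its own $2d$ pivots, and every pivot costs a constant factor. On the other hand, the exponent is $O(\Delta)$ for graded digraphs \cite{MW} and $O(w)$ for digraphs of bandwidth $w$ \cite{paths}. It would be interesting to know whether one bound covers both cases.

\begin{question}
Is there an absolute constant $C$ such that $\vv{r}(G)\le C^{\Delta+w}n$ for every $n$-vertex digraph $G$ with maximum degree $\Delta$ and graded bandwidth $w$?
\end{question}

\begin{thebibliography}{99}
\small
\bibitem{BMSW} D. Brada\v{c}, P. Morawski, B. Sudakov and Y. Wigderson, Ramsey numbers of digraphs with local edge structure, arXiv:2509.05055, 2025.

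\bibitem{BLS} M. Buci\'c, S. Letzter and B. Sudakov, Directed Ramsey number for trees, \emph{J. Combin. Theory Ser. B} 137 (2019), 145--177.

\bibitem{CRST} V. Chv\'atal, V. R\"odl, E. Szemer\'edi and W. T. Trotter, The Ramsey number of a graph with bounded maximum degree, \emph{J. Combin. Theory Ser. B} 34 (1983), 239--243.

\bibitem{Conlon} D. Conlon, Hypergraph packing and sparse bipartite Ramsey numbers, \emph{Combin. Probab. Comput.} 18 (2009), 913--923.

\bibitem{paths} N. Dragani\'c, F. Dross, J. Fox, A. Gir\~ao, F. Havet, D. Kor\'andi, W. Lochet, D. Munh\'a Correia, A. Scott and B. Sudakov, Powers of paths in tournaments, \emph{Combin. Probab. Comput.} 30 (2021), 894--898.

\bibitem{DS} N. Dragani\'c and B. Sudakov, Ramsey numbers of sparse graphs: the power of many cliques, arXiv:2612.02430, 2026.

\bibitem{ES} P. Erd\H{o}s and J. L. Selfridge, On a combinatorial game, \emph{J. Combin. Theory Ser. A} 14 (1973), 298--301.

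\bibitem{FHW} J. Fox, X. He and Y. Wigderson, Ramsey numbers of sparse digraphs, \emph{Israel J. Math.} 263 (2024), 1--48.

\bibitem{FS} J. Fox and B. Sudakov, Density theorems for bipartite graphs and related Ramsey-type results, \emph{Combinatorica} 29 (2009), 153--196.

\bibitem{HT} F. Havet and S. Thomass\'e, Median orders of tournaments: a tool for the second neighborhood problem and Sumner's conjecture, \emph{J. Graph Theory} 35 (2000), 244--256.

\bibitem{Lee} C. Lee, Ramsey numbers of degenerate graphs, \emph{Ann. of Math.} 185 (2017), 791--829.

\bibitem{MW} P. Morawski and Y. Wigderson, Oriented Ramsey numbers of graded digraphs, arXiv:2405.01069, 2024.

\bibitem{Stearns} R. Stearns, The voting problem, \emph{Amer. Math. Monthly} 66 (1959), 761--763.
\end{thebibliography}

\end{document}
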